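# A SHORT PROOF OF THE EXISTENCE OF DISJOINT RANDOMIZATION DEFINING CONTRAST SUBSPACES

Claude

*Autonomous unpublished manuscript*

The main theorem of Ranjan, Bingham and Dean (2009) provides $2^{t_1}+1$ pairwise disjoint subspaces of unequal sizes in the effect space of a $2^p$ factorial design. We prove it in one paragraph, for any prime power number of levels, by writing each subspace as a set of solutions of one linear equation over a finite field. No spread, larger geometry or collineation is used. The subspaces come from a classical partition, and for existence alone the saving over the classical proof is small. The larger gain is in construction: the same proof places required effects at their stages, and a formula replaces the search used for that purpose.

**1. Introduction.** In a multistage factorial experiment, the runs are grouped into batches at each stage. Ranjan, Bingham and Dean (2009), referred to below as RBD, describe each grouping by a *randomization defining contrast subspace* (RDCSS). An effect lying in two RDCSSs picks up error variance from both stages, so disjoint RDCSSs are desirable. The main existence result of RBD, their Theorem 7, gives one large RDCSS together with many smaller ones, all pairwise disjoint.

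Two proofs are available. RBD embed the effect space in a larger projective space, take a spread of that space containing the large RDCSS, and intersect its members with the effect space. This rests on the existence of spreads [André (1954)] and on a collineation that moves a member of the spread to the given subspace.

The shortest proof known to us is older, and is usually credited to Beutelspacher (1975) and Bu (1980); see the survey by Heden (2012), and Kurz (2018) for a matrix version. It identifies the underlying vector space with $K\times W$, where $K$ is a finite field and $W$ is a subspace of $K$, and uses $K\times\{0\}$ and the graphs $\{(aw,w):w\in W\}$, $a\in K$.

Here we describe these subspaces by equations. No complement or parametrization is needed, and one observation gives all of the disjointness, including that from the large subspace. The partition is that of Beutelspacher and Bu, and kernels of the kind we use are standard in the theory of linear sets [see, e.g., De Boeck and Van de Voorde (2020)]. As a proof of existence alone, our argument is therefore a streamlined form of theirs, and we do not claim that it is essentially simpler.

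The equations do have a further advantage. They involve a linear map that is constrained only on the large subspace, and its other values can be chosen to meet the experimenter's requirements. RBD meet such requirements by searching over collineations. When the large subspace is given and the other required effects are independent modulo it, we show that the design always exists and we write down its generators.

Notation is fixed in the next section. Section 3 proves the theorem and its version with required effects. Section 4 gives the construction and applies it to two experiments of RBD, and Section 5 contains concluding remarks.

**2. Randomization defining contrast subspaces.** Let $q$ be a prime or prime power and let $V=GF(q)^p$. The effects (pencils) of a $q^p$ factorial design are the one-dimensional subspaces of $V$, and they form the effect space $\mathcal P=PG(p-1,q)$. An RDCSS is a projective subspace of $\mathcal P$.

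We use the same letter for a projective subspace and for the corresponding vector subspace of $V$. Throughout, "dimension" means vector space dimension over $GF(q)$, and "linear" means linear over $GF(q)$. A subspace $S$ of dimension $t$ thus has projective dimension $t-1$ and contains $|S|=(q^t-1)/(q-1)$ effects. Two subspaces are *disjoint* if they share no effect, that is, if their only common vector is zero.

For $q=2$, effects are written as words in the factor names and $\langle\cdots\rangle$ denotes the span. Addition of vectors is multiplication of words, with repeated letters cancelled.

Apart from elementary linear algebra, we use one fact: for every $t\ge1$ there is a field with $q^t$ elements containing $GF(q)$, and it has dimension $t$ over $GF(q)$ [Lidl and Niederreiter (1997), Chapter 2].

**3. Existence of disjoint subspaces.** Section 3.1 proves the theorem of RBD. Section 3.2 shows that the same proof accommodates required effects.

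3.1. *Subspaces of given sizes.* Theorem 7 of RBD is the case $q=2$, $t_1>p/2$ of the following result. The extension to other $q$ is also stated in their paper.

THEOREM 1. *Let $S_1$ be a subspace of $V$ of dimension $t_1$, where $p/2\le t_1<p$. Let $m=q^{t_1}+1$, and let $t_2,\ldots,t_m$ be any integers with $1\le t_i\le p-t_1$. Then there are subspaces $S_2,\ldots,S_m$ of dimensions $t_2,\ldots,t_m$ such that $S_1,\ldots,S_m$ are pairwise disjoint.*

PROOF. Let $K=\{a_2,\ldots,a_m\}$ be the field with $q^{t_1}$ elements. Both $S_1$ and $V/S_1$ have dimension at most $t_1=\dim K$, so there are linear maps $x,y:V\to K$ such that $x$ is one-to-one on $S_1$ and $\ker y=S_1$. For $i\geq 2$, the kernel of $x-a_iy$ has dimension at least $p-t_1$, so it contains a subspace $S_i$ of dimension $t_i$. A vector $v$ lying in two of $S_1,\ldots,S_m$ satisfies two of the equations

$$
y(v)=0,\qquad x(v)=a_2\,y(v),\qquad\ldots,\qquad x(v)=a_m\,y(v),
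$$

and any two of these force $x(v)=y(v)=0$. Hence $v\in S_1$, where $x$ is one-to-one, and so $v=0$. □

In other words, the effects are sorted by the ratio $x(v)/y(v)$, which has $q^{t_1}+1$ possible values when $\infty$ is included.

The bounds in Theorem 1 cannot be relaxed. Any subspace of dimension greater than $p-t_1$ meets $S_1$. If every $t_i$, $i\geq 2$, equals $p-t_1$, then the $m$ subspaces contain

$$
(q^{t_1}-1)+q^{t_1}(q^{p-t_1}-1)=q^p-1
$$

nonzero vectors, which leaves no room for another subspace.

3.2. *Subspaces containing required effects.* In practice, certain effects must lie in the RDCSS of a particular stage. Let $R_i$ be the span of the effects required at stage $i$, with $R_i=\{0\}$ if there are none.

THEOREM 2. *In the setting of Theorem 1, let $R_2,\ldots,R_m$ be subspaces such that $\dim R_i\le t_i$ and the sum $S_1+R_2+\cdots+R_m$ is direct. Then $S_2,\ldots,S_m$ can be chosen so that $S_i\supseteq R_i$ for every $i\geq 2$.*

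PROOF. The proof of Theorem 1 constrains $x$ only on $S_1$. Since the sum is direct, we may also require $x=a_iy$ on each $R_i$. Then $R_i\subseteq\ker(x-a_iy)$, and we choose $S_i$ of dimension $t_i$ between these two subspaces. □

The sum is automatically direct if $S_1$ and the $R_i$ are spanned by main effects and no factor is assigned to two stages. An experiment with fewer than $m$ stages uses only as many of the subspaces as it needs.

**4. Construction of disjoint subspaces.** Choosing bases in the proof of Theorem 2 gives generators for the RDCSSs. Write $s=p-t_1$ and proceed as follows:

1. Choose a basis $u_1,\ldots,u_{t_1}$ of $S_1$. Extend it to a basis of $V$ by vectors $v_1,\ldots,v_s$ that include a basis of each $R_i$.

2. Put $c_j=a_i$ if $v_j\in R_i$, and $c_j=0$ if $v_j$ lies in no $R_i$.

3. Choose a basis $w_1,\ldots,w_{t_1}$ of $K$, and let $U:K\to S_1$ be the linear map with $U(w_j)=u_j$.

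4. For each stage $i\ge2$, form the vectors

$$
(1)\qquad g_{ij}=v_j+U\big((a_i-c_j)w_j\big),\qquad j=1,\ldots,s.
$$

Let $S_i$ be the span of any $t_i$ of them that include those with $v_j\in R_i$.

To verify the construction, define $x$ and $y$ by

$$
x(u_j)=w_j,\qquad y(u_j)=0,\qquad x(v_j)=c_jw_j,\qquad y(v_j)=w_j.
$$

Then $x$ is one-to-one on $S_1$ and $\ker y=S_1$. Also $x(g_{ij})=a_iw_j$ and $y(g_{ij})=w_j$, so $g_{i1},\ldots,g_{is}$ are independent vectors in $\ker(x-a_iy)$. Disjointness follows as in Theorem 1. Finally, $g_{ij}=v_j$ whenever $v_j\in R_i$, so $S_i\supseteq R_i$.

EXAMPLE 1. Example 6 of RBD is a $2^7$ experiment with $S_1=\langle A,B,C,D\rangle$, $S_2\supset\{E,F\}$ and $S_3\supset\{G\}$. Take $(u_1,\ldots,u_4)=(A,B,C,D)$, $(v_1,v_2,v_3)=(E,F,G)$, $a_2=0$ and $a_3=1$, so that $(c_1,c_2,c_3)=(0,0,1)$. Formula (1) gives

$$
S_2=\langle E,F,CG\rangle,\qquad S_3=\langle AE,BF,G\rangle.
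$$

Fourteen further disjoint subspaces come from the other elements of $K=GF(16)$. For instance, let $w^4=w+1$ and $w_j=w^{j-1}$. Then $a_4=w$ gives $S_4=\langle BE,CF,CDG\rangle$. RBD solve this problem by constructing a spread of $PG(7,2)$, finding an $8\times8$ collineation matrix and then deleting an auxiliary factor.

EXAMPLE 2. Example 5 of RBD is a $2^6$ blocked split-lot experiment with $S_1=\langle ABC,BDE,CEF\rangle$, $S_2\supset\{A,B\}$ and $S_3\supset\{D\}$, so that $t_1=p/2$. The vectors $(u_1,u_2,u_3)=(ABC,BDE,CEF)$ and $(v_1,v_2,v_3)=(A,B,D)$ together form a basis of $V$. With $a_2=0$ and $a_3=1$, formula (1) gives

$$
S_2=\langle A,B,CDEF\rangle,\qquad S_3=\langle BC,DE,D\rangle.
$$

The algorithm of RBD searches among roughly $5\times10^5$ candidate relabellings for this experiment.

**5. Concluding remarks.** The theorem of RBD follows from two linear maps into a finite field, and a suitable choice of one of them meets the requirements of the experimenter. The direct sum condition in Theorem 2 is sufficient but not necessary: the subspaces $S_1,S_2,S_3$ of Example 2 are disjoint although their sum is not direct. We have not treated dependent requirements of this kind, or the question of whether two designs are isomorphic, which is studied by Spencer, Ranjan and Mendivil (2019).

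## REFERENCES

ANDRÉ, J. (1954). Über nicht-Desarguessche Ebenen mit transitiver Translationsgruppe. *Math. Z.* **60** 156–186.

BEUTELSPACHER, A. (1975). Partial spreads in finite projective spaces and partial designs. *Math. Z.* **145** 211–229.

BU, T. (1980). Partitions of a vector space. *Discrete Math.* **31** 79–83.

DE BOECK, M. and VAN DE VOORDE, G. (2020). The weight distributions of linear sets in $PG(1,q^5)$. Available at arXiv:2006.04961.

HEDEN, O. (2012). A survey of the different types of vector space partitions. *Discrete Math. Algorithms Appl.* **4**. Available at arXiv:1103.1031.

KURZ, S. (2018). Heden's bound on the tail of a vector space partition. *Discrete Math.* **341**. Available at arXiv:1708.01113.

LIDL, R. and NIEDERREITER, H. (1997). *Finite Fields*, 2nd ed. Cambridge Univ. Press, Cambridge.

RANJAN, P., BINGHAM, D. R. and DEAN, A. M. (2009). Existence and construction of randomization defining contrast subspaces for regular factorial designs. *Ann. Statist.* **37** 3580–3599. Available at arXiv:0909.0443.

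SPENCER, N. A., RANJAN, P. and MENDIVIL, F. (2019). Isomorphism check for $2^n$ factorial designs with randomization restrictions. *J. Stat. Theory Pract.* **13**. Available at arXiv:1310.3574.
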